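\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\E{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\ch{\mathfrak{h}}
\let\ep=\varepsilon
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\it #1}:]}{\hfill$\Box$\endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{14cm}{1.5pt}\vspace{0.5cm}

{\Large\bf The Bernstein problem for graphs of prescribed\\[0.2cm] mean curvature and bounded slope}\\ \vspace{0.3cm}
\rule{14cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
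\end{center}
{\let\thefootnote\relax\footnotetext{Mathematics Subject Classification: 53A10, 53C42, 35B08, 35J93}}

\begin{abstract}
We study entire graphs in $\R^{n+1}$ whose mean curvature is a prescribed function $\cH$ of the Gauss map. When $\cH$ is rotationally symmetric, positive on a cap smaller than a hemisphere, and has a simple zero on its boundary, we classify in every dimension the entire graphs with Gauss image in the closed cap. They are all convex, and they correspond bijectively to the non-zero finite measures on $\S^{n-1}$. This includes all mean convex entire travelling graphs of the mean curvature flow with a constant driving force. In $\R^3$ we prove that convexity requires nothing of $\cH$ but continuity: every mean convex entire $\cH$-graph of bounded slope is convex. The same holds for all autonomous uniformly elliptic equations in the plane. Examples show that this second theorem is sharp.
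\end{abstract}

\section{Introduction}

This paper deals with the Bernstein problem for hypersurfaces of $\R^{n+1}$ whose mean curvature depends only on their unit normal. Given a function $\cH$ on $\S^n$, an oriented hypersurface $\Sigma$ with Gauss map $\eta$ is an \emph{$\cH$-hypersurface} if $H_\Sigma=\cH\circ\eta$. For an upwards-oriented graph $x_{n+1}=u(x)$ this means
\begin{equation}\label{eqH}
\dv\left(\frac{Du}{W}\right)=n\,\cH\left(\frac{(-Du,1)}{W}\right),\qquad W=\sqrt{1+|Du|^2}.
\end{equation}
The graph is \emph{entire} if $u$ is defined on $\R^n$, \emph{mean convex} if $H_\Sigma\geq0$, and of \emph{bounded slope} if $|Du|$ is bounded. The problem is to describe the entire solutions of \eqref{eqH}.

Bueno, Gálvez and Mira began the global theory of $\cH$-hypersurfaces in \cite{BGM1}. In \cite{BGM2} they studied the rotational ones, for $\cH(x)=\ch(\langle x,e_{n+1}\rangle)$. Among these is the \emph{$\ch$-bowl}, a strictly convex entire graph that exists when $\ch$ vanishes at some $y_0\in[0,1)$ and is positive on $(y_0,1]$. One would like to know which other entire graphs there are, and whether they must also be convex.

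Answers are known for particular functions $\cH$. For $\cH=0$, entire graphs of bounded slope are hyperplanes, by Moser's theorem \cite{Mo}. For translating solitons, $\ch(y)=y$, Spruck and Xiao \cite{SX} proved that entire graphs in $\R^3$ are convex, and hence rotational by a theorem of Wang \cite{W}. Dávila, del Pino and Wei \cite{DPW} have recently constructed non-convex ones for $n\geq8$. The functions $\ch(y)=a(y-y_0)$, with $a>0$ and $0<y_0<1$, describe the travelling waves of the mean curvature flow with a constant driving force. Here the case $n=1$ is treated in \cite{NT} and invariant surfaces are studied in \cite{Lo}. Monneau, Roquejoffre and Roussier-Michon \cite{MRR} constructed convex entire solutions with any admissible asymptotic cone. To our knowledge, neither the convexity of an arbitrary solution nor a description of all solutions was known for this equation, even when $n=2$.

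Our aim is to classify the entire graphs that accompany the $\ch$-bowl when $y_0>0$ is a simple zero, and to show that in $\R^3$ their convexity is an instance of a general principle.

The paper is organized as follows. In Section \ref{sec:asym} we analyze the behavior at infinity of an entire $\ch$-graph with angle function at least $y_0$. We attach to it a positive solution of the linear equation $\Delta V=k^2V$, by means of a flux that is almost conserved.

In Section \ref{sec:class} we prove that this correspondence is a bijection (Theorem \ref{main}). Thus, in every dimension, these graphs are parametrized by the non-zero finite measures $\mu$ on $\S^{n-1}$. The graph $u_\mu$ is convex and satisfies
$$\left|u_\mu(x)-\frac1\beta\log\int_{\S^{n-1}}e^{k\langle\xi,x\rangle}\,d\mu(\xi)\right|\leq C\qquad\text{on }\R^n,$$
where $\beta,k,C$ depend only on $n$ and $\ch$. Hyperplanes correspond to point masses, and the $\ch$-bowl to Lebesgue measure. If $\ch<0$ on $(0,y_0)$, as for the forced flow, this describes all mean convex entire $\ch$-graphs, and also all those of bounded slope.

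In Section \ref{sec:conv} we let $n=2$ and allow $\cH$ to be any continuous function. We prove that a complete $\cH$-surface is convex if its Gauss image is relatively compact in an open hemisphere and its mean curvature does not change sign (Theorem \ref{convH}). No symmetry, concavity or non-degeneracy of $\cH$ is assumed. This comes from a Liouville theorem for arbitrary uniformly elliptic equations $F(D^2u,Du)=0$ in the plane (Theorem \ref{convF}). In Section \ref{sec:ex} we give explicit examples showing that the conditions on the sign, the Gauss image and the dimension are all needed.

Several ideas come from earlier work. The logarithm of an integral of exponentials is the Hopf--Cole solution of a viscous eikonal equation. It was used in \cite{MRR} as a barrier, with the same constant $\beta$. Measures parametrize solutions of the Fisher--KPP equation in \cite{HN}. Our use of the linearized diffusion is close to Evans' adjoint method \cite{Ev}, and we use Korevaar's concavity function \cite{Ko} in the existence proof. The determinant inequality behind Section \ref{sec:conv} is the one in the uniqueness theorems of Alexandrov \cite{Al} and Gálvez--Mira \cite{GM}. Its combination with null Lagrangians is in the spirit of \cite{Sv}. Hemisphere theorems for constant mean curvature and Weingarten surfaces can be found in \cite{HOS,FGM}.

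\section{Asymptotic analysis of entire $\ch$-graphs}\label{sec:asym}

Throughout this section and the next, $n\geq2$ and $\cH(x)=\ch(\langle x,e_{n+1}\rangle)$, where $\ch\in C^2([-1,1])$ satisfies, for some $y_0\in(0,1)$,
\begin{equation}\label{hyp}
\ch(y_0)=0,\qquad \ch'(y_0)>0,\qquad \ch>0\ \text{ on }(y_0,1].
\end{equation}
We set
$$\rho=\frac{\sqrt{1-y_0^2}}{y_0},\qquad \beta=\frac n2\,y_0^2\,\ch'(y_0),\qquad k=\beta\rho .$$
Let $\cE$ be the set of entire $C^2$ solutions of \eqref{eqH} whose angle function $1/W$ is at least $y_0$, that is, with $|Du|\leq\rho$. We give $\cE$ the topology of locally uniform convergence. Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $n$ and $\ch$.

Put $q=\rho^2-|Du|^2$. Equation \eqref{eqH} reads
\begin{equation}\label{nondiv}
a^{ij}(Du)\,u_{ij}=f(q),\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2},
\end{equation}
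where $f(q)=nW\ch(1/W)$ with $W^2=1+\rho^2-q$. By \eqref{hyp} there is $b>0$ such that
\begin{equation}\label{fq}
f(q)=\beta q+O(q^2),\qquad bq\leq f(q)\leq Cq\qquad\text{for }0\leq q\leq\rho^2 .
\end{equation}
By interior elliptic estimates \cite{GT}, each $u\in\cE$ is of class $C^3$, with $|D^2u|+|D^3u|\leq C$. Hence subsets of $\cE$ on which $u(0)$ is bounded are relatively compact in $\cE$, and convergence in $\cE$ is $C^2$ convergence on compact sets.

We will use a family of supersolutions. For a non-zero finite measure $\mu$ on $\S^{n-1}$, let
\begin{equation}\label{super}
U(x)=\frac1b\log\int e^{b\rho\langle\xi,x\rangle}\,d\mu(\xi).
\end{equation}
Then $DU$ and $b^{-1}D^2U$ are the mean and the covariance of $\rho\xi$ for a probability measure. So $U$ is convex, $|DU|\leq\rho$, and $\Delta U=b(\rho^2-|DU|^2)$. Since $(a^{ij})\leq I$, it follows from \eqref{fq} that $U$ is a supersolution of \eqref{nondiv}.

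Given $u\in\cE$, we measure its deviation from the cone of slope $\rho$ by
$$\phi(x)=u(0)+\rho|x|-u(x)\geq0,\qquad \sigma(x)=\rho-\Big\langle Du(x),\frac{x}{|x|}\Big\rangle\in[0,2\rho].$$
Note that $q\leq2\rho\sigma$. The next lemma says that where $u$ is close to this cone, its gradient is very close to that of the cone. For convex $u$ the second inequality would be immediate, but convexity will only be obtained at the end.

\begin{lem}\label{key}
For $u\in\cE$ and $R\geq2$ we have
\begin{equation}\label{keyeq}
\min_{|x|=R}\phi\leq C\log R,\qquad\quad R\,\sigma(x)\leq2\phi(x)+C\log R\quad\text{if }|x|=R .
\end{equation}
\end{lem}

\begin{proof}
Take for $\mu$ in \eqref{super} the uniform probability measure. Then $U(0)=0$, and $U\geq\rho R-C\log R$ on $\partial B_R$. The maximum of $u-U$ on $\overline{B}_R$ is attained on the boundary, which gives the first inequality.

For the second one, consider the linearization of \eqref{nondiv},
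$$Lv=a^{ij}(Du)v_{ij}+\langle B,Dv\rangle,\qquad B=(D_pa^{ij})(Du)\,u_{ij}+2f'(q)Du .$$
Its coefficients are bounded and Lipschitz. By \eqref{nondiv} and \eqref{fq} we have $q\leq C|D^2u|$. Therefore
$$B=2\beta Du+O(|D^2u|),\qquad Lu=2\beta\rho^2+O(|D^2u|),$$
and, differentiating \eqref{nondiv},
$$Lu_i=0,\qquad Lq=-2a^{ij}u_{il}u_{jl}\leq-c|D^2u|^2\leq-cq^2 .$$

Let $X_t$ be the diffusion with generator $L$ that starts at $x$. We will use It\^o's formula repeatedly. Put $g(t)=\E\,q(X_t)$ and $\theta(t)^2=\E\,|D^2u(X_t)|^2$. Then $g'\leq-c\theta^2\leq-cg^2$. Hence $g(t)\leq C/(1+t)$ and $\int_t^\infty\theta^2\leq C/(1+t)$. By the Cauchy--Schwarz inequality on dyadic intervals,
$$\int_0^t\theta\leq C\log(2+t).$$
Since $\E\,Du(X_t)=Du(x)$, we deduce
\begin{align*}
\E\,u(X_t)&=u(x)+2\beta\rho^2t+O(\log(2+t)),\\
\E\,(X_t-x)&=2\beta t\,Du(x)+O(\log(2+t)).
\end{align*}
The function $d(t)=(1+\E|X_t-x|^2)^{1/2}$ satisfies $d'\leq2k+C\theta+n/d$. The last term is at most $n/(1+2kt)$ whenever $d\geq1+2kt$. Thus $d(t)\leq2kt+C\log(2+t)$.

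Now choose $t=R/(2k)$. The last two estimates give
$$\E|X_t|^2=R^2+2\langle x,\E(X_t-x)\rangle+\E|X_t-x|^2\leq4R^2-\frac{2R^2}{\rho}\,\sigma(x)+CR\log R .$$
Taking square roots, $\E|X_t|\leq2R-R\sigma(x)/(2\rho)+C\log R$. As $u(X_t)\leq u(0)+\rho|X_t|$, we obtain
$$u(x)+\rho R-C\log R\leq\E\,u(X_t)\leq u(0)+2\rho R-\tfrac12R\,\sigma(x)+C\log R ,$$
which is the desired inequality.
\end{proof}

We can now pass from \eqref{eqH} to a linear equation.

\begin{pro}\label{flux}
There is a map $\cV$ that assigns to each $u\in\cE$ a positive solution $\cV[u]$ of $\Delta V=k^2V$ on $\R^n$, with the following properties.
\begin{enumerate}
\item $C^{-1}e^{\beta u}\leq\cV[u]\leq Ce^{\beta u}$ on $\R^n$.
\item $\cV[u\circ T+s]=e^{\beta s}\,\cV[u]\circ T$ for every isometry $T$ of $\R^n$ and every $s\in\R$.
\item $\cV$ is continuous for locally uniform convergence.
\item $\cV[\ell]=e^{\beta\ell}$ if $\ell$ is affine and $|D\ell|=\rho$.
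\end{enumerate}
\end{pro}

\begin{proof}
Let $V=e^{\beta u}$ and $\gamma=1/(y_0W)=1+O(q)$. By \eqref{eqH} and \eqref{fq},
\begin{equation}\label{almost}
\dv(\gamma DV)=\gamma V\big(\beta f(q)+\beta^2|Du|^2\big)=\gamma V\big(k^2+O(q^2)\big).
\end{equation}
Let $\cG=\cG(r)$ be the decaying fundamental solution of $k^2-\Delta$. For $r\geq1$ it is comparable to $r^{-(n-1)/2}e^{-kr}$, and $\cG'/\cG=-k+O(1/r)$. For $z\in\R^n$ put $\cG_z=\cG(|\cdot-z|)$ and
$$J_z=\gamma\,\cG_z\,DV-V\,D\cG_z .$$
We will define $\cV[u](z)$ as the flux of $J_z$ at infinity.

Assume first that $z=0$ and $u(0)=0$, and write $r=|x|\geq1$. From \eqref{almost},
$$\dv J_0=(\gamma-1)\big(\langle DV,D\cG\rangle+k^2V\cG\big)+O(q^2)V\cG .$$
Here $\langle DV,D\cG\rangle+k^2V\cG=(k\beta\sigma+O(1/r))V\cG$. Since $q\leq2\rho\sigma$, we get
\begin{equation}\label{divJ}
|\dv J_0|\leq C(\sigma^2+r^{-2})V\cG,\qquad \langle J_0,x/r\rangle=\big(2k+O(\sigma+1/r)\big)V\cG .
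\end{equation}

For $R\geq2$ let $m(R)=\int_{\partial B_R}V\cG$. Its integrand is comparable to $R^{-(n-1)/2}e^{-\beta\phi}$. The function $\phi$ is $2\rho$-Lipschitz, so the first inequality in \eqref{keyeq} gives $m(R)\geq cR^{-N_0}$ for some $N_0=N_0(n,\ch)$. We can therefore fix $N$ so that the set $\{\phi>N\log R\}$ contributes at most $CR^{-2}m(R)$ to $m(R)$. On the rest of $\partial B_R$ we have $\sigma\leq C(\log R)/R$, by the second inequality in \eqref{keyeq}. So, by \eqref{divJ}, the flux $\Phi(R)$ of $J_0$ across $\partial B_R$ satisfies
$$|\Phi-2km|\leq C\,\frac{\log R}{R}\,m,\qquad|\Phi'|\leq\int_{\partial B_R}|\dv J_0|\leq C\,\frac{\log^2R}{R^2}\,m .$$
Thus $km\leq\Phi\leq3km$ for $R\geq R_0(n,\ch)$, and there $|(\log\Phi)'|\leq CR^{-2}\log^2R$, which is integrable. Also $c\leq m(R_0)\leq C$, because $0\leq\phi\leq2\rho R_0$ on $\partial B_{R_0}$. Hence $\Phi$ converges as $R\to\infty$, and both $\Phi$ and $m$ stay between two positive constants.

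Applying this to $u(\cdot+z)-u(z)$, we see that the flux of $J_z$ across $\partial B_R(z)$ has a limit $\cV[u](z)$ that satisfies item 1, and that
\begin{equation}\label{tail}
\int_{\R^n\setminus B_R(z)}|\dv J_z|\leq C\,\frac{\log^2R}{R}\,e^{\beta u(z)}\qquad\text{for }R\geq R_0 .
\end{equation}
Item 2 holds by construction. By \eqref{tail}, $\cV[u](z)$ is also the limit of the flux of $J_z$ across the spheres $\partial B_R(0)$, and the convergence is uniform when $z$ and $u(0)$ remain bounded. For fixed $R$, this flux is continuous in $u$ and solves the equation $\Delta V=k^2V$ as a function of $z\in B_R(0)$. So $\cV[u]$ solves this equation on $\R^n$, and item 3 holds. Finally, for $u=\ell$ we have $\gamma=1$ and $\Delta e^{\beta\ell}=k^2e^{\beta\ell}$, so item 4 is Green's representation formula.
\end{proof}

\section{Classification: a Bernstein-type theorem}\label{sec:class}

We recall a classical fact \cite{CL}: every non-negative solution of $\Delta V=k^2V$ on $\R^n$ can be written as
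$$V_\mu(x)=\int_{\S^{n-1}}e^{k\langle\xi,x\rangle}\,d\mu(\xi)$$
for a unique finite Borel measure $\mu\geq0$. It follows that $V_{\mu'}\leq V_\mu$ implies $\mu'\leq\mu$. Since $V_\mu(0)$ is the mass of $\mu$, it also follows that locally uniform convergence of $V_\mu$ is equivalent to weak convergence of $\mu$. We define the \emph{measure of} $u\in\cE$ as the one for which $\cV[u]=V_\mu$.

\begin{teo}\label{main}
Let $n\geq2$, and let $\ch\in C^2([-1,1])$ satisfy \eqref{hyp}. Then every non-zero finite Borel measure $\mu$ on $\S^{n-1}$ is the measure of exactly one $u_\mu\in\cE$. The map $\mu\mapsto u_\mu$ is a homeomorphism onto $\cE$, and:
\begin{enumerate}
\item $|u_\mu-\beta^{-1}\log V_\mu|\leq C$ on $\R^n$, where $C$ depends only on $n$ and $\ch$.
\item $u_\mu$ is convex, and the closure of $Du_\mu(\R^n)$ is the convex hull of $\rho\,{\rm supp}\,\mu$.
\item The measure of $u_\mu(\cdot+z)+s$ is $e^{\beta s+k\langle\xi,z\rangle}\mu$, and that of $u_\mu\circ O^{-1}$ is $O_*\mu$, for any $O\in{\rm O}(n)$.
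\item Point masses correspond to hyperplanes, and the multiples of Lebesgue measure correspond to the vertical translates of the $\ch$-bowl.
\end{enumerate}
\end{teo}

\begin{proof}
We start with uniqueness. Suppose that $\cV[u]=\cV[\tilde u]$. By item 1 of Proposition \ref{flux}, $s=\sup(u-\tilde u)$ is finite. Take points $z_j$ with $(u-\tilde u)(z_j)\to s$. Along a subsequence,
$$u(\cdot+z_j)-u(z_j)\to u_\infty,\qquad\tilde u(\cdot+z_j)-u(z_j)\to\tilde u_\infty\qquad\text{in }\cE .$$
The function $u_\infty-\tilde u_\infty$ attains its maximum $s$ at the origin, so $u_\infty=\tilde u_\infty+s$ by the strong maximum principle. Thus $\cV[u_\infty]=e^{\beta s}\cV[\tilde u_\infty]$. But items 2 and 3 of Proposition \ref{flux} give $\cV[u_\infty]=\cV[\tilde u_\infty]$. Hence $s=0$. Exchanging $u$ and $\tilde u$, we conclude that $u=\tilde u$.

Next we construct a convex solution with a given finitely supported measure $\mu=\sum m_i\delta_{\xi_i}$, where the $\xi_i$ are distinct and $m_i>0$. The barriers are of the type used in \cite{MRR}. Let
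$$\ell_i(x)=\rho\langle\xi_i,x\rangle+\beta^{-1}\log m_i,\qquad U=b^{-1}\log\textstyle\sum_ie^{b\ell_i}.$$
Each $\ell_i$ solves \eqref{nondiv}, $U$ is a supersolution of the form \eqref{super}, and $U-\max_i\ell_i$ is non-negative and bounded.

Extend $a^{ij}(p)$ and $f(\rho^2-|p|^2)$ from the ball $|p|\leq\rho$ to $C^1$ functions on $\R^n$ that are constant outside a compact set, keeping $(a^{ij})$ positive definite. Let $Q[w]=a^{ij}(Dw)w_{ij}-f$ be the resulting uniformly elliptic operator. For $\ep\in(0,1)$, consider
\begin{equation}\label{disc}
Q[w]=\ep\,(w-U).
\end{equation}
For this equation each $\ell_i$ is a subsolution and $U$ is a supersolution. We solve \eqref{disc} on $B_R$ with boundary values $U$, and let $R\to\infty$. The existence theory and the interior estimates in \cite[Chapters 13--15]{GT} yield an entire solution $w$ with $\max_i\ell_i\leq w\leq U$. Moreover, $Dw$ is bounded in $C^{1,\alpha}(\R^n)$ independently of $\ep$.

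To see that $w$ is convex, let $\cC_w(x,y)=2w(\frac{x+y}2)-w(x)-w(y)$. This function is bounded above, because $\cC_U\leq0$ and $w-U$ is bounded. So there are points $(x_j,y_j)$ at which $\cC_w\to\sup\cC_w$, $D\cC_w\to0$ and $D^2\cC_w\leq o(1)I$. If $z_j$ is their midpoint, the values of $Dw$ at $x_j,y_j,z_j$ differ by $o(1)$, and
$$2D^2w(z_j)-D^2w(x_j)-D^2w(y_j)\leq o(1)I .$$
By \eqref{disc}, therefore,
$$\ep\,(\cC_w-\cC_U)(x_j,y_j)=2Q[w](z_j)-Q[w](x_j)-Q[w](y_j)\leq o(1).$$
Thus $\cC_w\leq0$, and $w$ is convex. As $w\leq U$, convexity implies $|Dw|\leq\rho$. Letting $\ep\to0$, we obtain a convex $u\in\cE$ with $\max_i\ell_i\leq u\leq U$.

By item 1 of Proposition \ref{flux}, $\cV[u]$ is bounded by a multiple of $V_\mu$. So the measure of $u$ has the form $\sum m_i'\delta_{\xi_i}$. For each $i$, the barriers show that $u(\cdot+t\xi_i)-\rho t\to\ell_i$ as $t\to\infty$. By items 2, 3 and 4 of the proposition,
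$$m_i'=\lim_{t\to\infty}e^{-kt}\,\cV[u](t\xi_i)=\cV[\ell_i](0)=m_i .$$
Hence $u$ has measure $\mu$.

Now let $\mu\neq0$ be arbitrary, and write it as a weak limit of finitely supported measures $\mu_j$. The values $u_{\mu_j}(0)$ are bounded, by item 1 of the proposition. So a subsequence converges to a convex $u\in\cE$, whose measure is $\mu$ by continuity of $\cV$. This proves that $\mu\mapsto u_\mu$ is a bijection onto $\cE$ and that every element of $\cE$ is convex. Its inverse is continuous by the proposition. The same compactness argument, together with uniqueness, shows that the map itself is continuous.

Items 1 and 3 restate items 1 and 2 of the proposition. By item 1, $u_\mu(tx)/t$ converges as $t\to\infty$ to the support function of $\rho\,{\rm supp}\,\mu$. For a convex function, this limit is the support function of the closure of the gradient image, which is a convex set. This gives item 2. Finally, the $\ch$-bowl lies in $\cE$ \cite[Section 3]{BGM2}, and its measure is rotationally invariant by item 3. Together with item 4 of the proposition, this gives item 4.
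\end{proof}

In particular, $u_\mu-u_{\mu'}$ is bounded if and only if each of the two measures is bounded by a multiple of the other. So there is an infinite-dimensional family of entire $\ch$-graphs at bounded distance from the $\ch$-bowl.

The condition on the angle function has a simple meaning when $\ch$ changes sign only at $y_0$. This is the case for the forced mean curvature flow, and for the example $\ch(y)=y-1/2$ of \cite{BGM2}.

\begin{cor}
Assume \eqref{hyp} and that $\ch<0$ on $(0,y_0)$. For an entire $\ch$-graph $u$ in $\R^{n+1}$, the following are equivalent: (i) it is mean convex; (ii) it has bounded slope; (iii) it is convex; (iv) $u=u_\mu$ for some $\mu$.
\end{cor}

\begin{proof}
Condition (i) says that $1/W\geq y_0$, so it implies (iv). By Theorem \ref{main}, (iv) implies (ii) and (iii), and clearly (iii) implies (i). Assume (ii), and let $M=\sup|Du|$. A limit of translates of $u$ is an entire solution $v$ with $|Dv|\leq M$ and $Dv(0)=Me$ for some unit vector $e$. By the strong maximum principle $v_e\equiv M$, so $v$ is affine with slope $M$. Then $\ch((1+M^2)^{-1/2})=0$. Hence $M=\rho$, and (i) holds.
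\end{proof}

\section{Convexity of $\cH$-graphs in $\R^3$}\label{sec:conv}

The previous arguments depend on the symmetry of $\cH$ and on the simplicity of its zero. We now show that for surfaces convexity holds without any such condition.

\begin{teo}\label{convH}
Let $\cH\in C^0(\S^2)$, and let $\Sigma$ be a complete, connected $\cH$-surface of class $C^2$ immersed in $\R^3$. Assume that its Gauss image lies in a compact subset of an open hemisphere, and that $H_\Sigma$ does not change sign. Then $\Sigma$ is the graph of an entire convex or concave function.
\end{teo}

Under these hypotheses, the projection of $\Sigma$ to the plane of the equator shortens lengths by at most a fixed factor. So it is a covering map, and $\Sigma$ is an entire graph of bounded slope. Replacing $u$ by $-u$ if necessary, Theorem \ref{convH} follows from the next result, applied to the non-divergence form of \eqref{eqH}. The result also applies to uniformly elliptic Weingarten equations that depend on the Gauss map.

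\begin{teo}\label{convF}
Let $F(A,p)$ be a continuous function of a symmetric $2\times2$ matrix $A$ and of $p\in\R^2$. Assume that for some $\Lambda,M>0$,
\begin{equation}\label{ell}
\Lambda^{-1}\tr B\leq F(A+B,p)-F(A,p)\leq\Lambda\tr B\qquad\text{if }B\geq0,\ |p|\leq2M .
\end{equation}
Let $u\in C^2(\R^2)$ satisfy $|Du|\leq M$, $F(D^2u,Du)=0$ and $F(0,Du)\leq0$. Then $u$ is convex.
\end{teo}

In this section $c,C>0$ depend only on $\Lambda$ and $M$. We compare $D^2u$ with the umbilic and the cylindrical solutions of the equation. Let $|p|\leq2M$ and let $e$ be a unit vector. If $F(0,p)\leq0$, define $\lambda(p),\lambda_e(p)\geq0$ by
$$F(\lambda I,p)=0,\qquad F(\lambda_e\,e^\perp\otimes e^\perp,p)=0 ,$$
and set $\lambda=\lambda_e=0$ otherwise. By \eqref{ell}, both functions are continuous and comparable to $\max\{-F(0,p),0\}$. In integrals over the domain of $u$ they are evaluated at $Du$, and then $\lambda+\lambda_e\leq C|D^2u|$.

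\begin{lem}
For every $\ep>0$ and every unit vector $e$,
\begin{align}
\Delta u-\frac{\det D^2u}{\lambda+\ep}&\geq c\left(|D^2u|+\frac{|D^2u|^2}{\lambda+\ep}\right)-C\ep,\label{umb}\\
u_{ee}-\frac{\det D^2u}{\lambda_e+\ep}&\geq c\,\frac{|Du_e|^2}{\lambda_e+\ep}-C\ep .\label{cyl}
\end{align}
\end{lem}

\begin{proof}
Let $A=D^2u$, and suppose that $F(A_0,Du)=0$. By \eqref{ell}, the positive and negative parts of $A-A_0$ have comparable traces. So $\det(A-A_0)\leq-c|A-A_0|^2$. If $0\leq E\leq I$, it follows that
$$\det(A-A_0-\ep E)\leq-c|A-A_0|^2+C\ep^2 .$$
For $E=e^\perp\otimes e^\perp$ and $A_0=\lambda_eE$, the left side is $\det A-(\lambda_e+\ep)u_{ee}$, and $(A-A_0)e=Du_e$. This gives \eqref{cyl}. For $E=I$ and $A_0=\lambda I$ we get
$$\tr A-\frac{\det A}{\lambda+\ep}\geq\lambda+c\,\frac{|A-\lambda I|^2}{\lambda+\ep}-C\ep .$$
Now \eqref{umb} follows from $|A|^2\leq2|A-\lambda I|^2+4\lambda^2$ and $2|A|\leq\lambda+\ep+|A|^2/(\lambda+\ep)$.
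\end{proof}

The left sides of \eqref{umb} and \eqref{cyl} are divergences, and this has two consequences.

First, let $g$ be a bounded Borel function on the disk $|p|\leq2M$, and let $\zeta$ be Lipschitz with compact support. Then
\begin{equation}\label{null}
\left|\int\zeta\,g(Du)\det D^2u\right|\leq C\|g\|_{L^4}\int|D\zeta|\,|D^2u| .
\end{equation}
Indeed, if $g$ is smooth with compact support, its Newtonian potential provides a $1$-form $\alpha$ with $d\alpha=g\,dp_1\wedge dp_2$ and $|\alpha|\leq C\|g\|_{L^4}$. Then \eqref{null} follows by applying Stokes' theorem to $\zeta\,(Du)^*\alpha$. The inequality is preserved under bounded pointwise limits, so it holds for all bounded Borel $g$.

Second, rotate the coordinates so that $e=(1,0)$. Let $w$ be a locally Lipschitz function with $Dw=\omega\,Du_1$, where $\omega\geq0$ is bounded. For $|t_0|\leq M$ put
$$G(p)=\int_{t_0}^{p_2}\frac{dt}{\lambda_e(p_1,t)+\ep}.$$
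Since $dw\wedge du_1=0$, we have $d(G(Du)\,dw)=-\omega(\lambda_e+\ep)^{-1}\det D^2u\,dx$. So \eqref{cyl} gives
\begin{equation}\label{form}
c\,\omega\,\frac{|Du_1|^2}{\lambda_e+\ep}\,dx\leq dw\wedge dx_2+d\big(G(Du)\,dw\big)+C\ep\,\omega\,dx .
\end{equation}
Although $G$ is only continuous, we may integrate this against cutoff functions, or over polygons, and use Stokes' theorem. To justify this, approximate $1/(\lambda_e+\ep)$ uniformly by smooth functions.

\begin{lem}\label{growth}
On every disk of radius $R$ we have $\int_{B_R}|D^2u|\leq CR$. Moreover, the integral of $|D^2u|^2$ over the set $Z=\{\lambda(Du)=0\}$ is finite.
\end{lem}

\begin{proof}
Let $I(r)=\int_{B_r}|D^2u|$ and $R\leq r<s\leq2R$. Take a cutoff $0\leq\zeta\leq1$, equal to $1$ on $B_r$ and to $0$ outside $B_s$, with $|D\zeta|\leq1/(s-r)$. Multiply \eqref{umb} by $\zeta$ and integrate, with $\ep=T/(s-r)$ and $T\geq1$. Integrating $\Delta u$ by parts and using \eqref{null}, we obtain
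\begin{equation}\label{cacc}
I(r)+\int_{B_r}\frac{|D^2u|^2}{\lambda+\ep}\leq\frac CT\,I(s)+\frac{CTR^2}{s-r}.
\end{equation}
Fix $T$ so that $C/T\leq1/4$, and put $r_i=(2-2^{-i})R$. Then $I(r_i)\leq\frac14I(r_{i+1})+C2^iR$, and iteration gives $I(R)\leq CR$. Now \eqref{cacc} with $r=R$, $s=2R$ shows that $\int_{B_R\cap Z}|D^2u|^2\leq C$ for every $R$.
\end{proof}

The following density estimate holds at all scales.

\begin{lem}\label{dens}
Let $\Omega$ be a connected component of $\{u_e>\tau\}$, and let $z\in\Omega$ satisfy $u_e(z)\geq\tau+\delta$, where $0<\delta\leq1$. Then $|\Omega\cap B_R(z)|\geq c\,\delta^4R^2$ for every $R>0$.
\end{lem}

\begin{proof}
We may assume that $e=(1,0)$, and that $\tau\geq-M$, since otherwise $\Omega=\R^2$. Let $w=u_1-\tau$ on $\Omega$ and $w=0$ elsewhere. Then \eqref{form} holds with $\omega=\chi_\Omega$.

If $\Omega$ were bounded, integrating \eqref{form} and letting $\ep\to0$ would give $Du_1=0$ on $\Omega$. This is absurd, because $u_1=\tau$ on $\partial\Omega$. The same applies to any other level, so $\max w\geq\delta$ on every circle centered at $z$.

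Put $\kappa=|\Omega\cap B_{2R}(z)|/R^2$. We may assume that $\kappa\leq1$. Integrate \eqref{form} against a standard cutoff between $B_R(z)$ and $B_{2R}(z)$, with $\ep=\kappa^{-1/2}/R$. Using $|w|\leq2M$, $|G|\leq2M/\ep$ and Lemma \ref{growth}, we get
$$\int_{\Omega\cap B_R(z)}\frac{|Du_1|^2}{\lambda_e+\ep}\leq C\left(\kappa R+\frac1\ep+\ep\kappa R^2\right)\leq C\kappa^{1/2}R .$$
Lemma \ref{growth} also gives $\int_{\Omega\cap B_R(z)}(\lambda_e+\ep)\leq CR$. By the Cauchy--Schwarz inequality,
$$\int_{B_R(z)}|Dw|\leq C\kappa^{1/4}R .$$
On the other hand, the radii $r<R$ for which $\partial B_r(z)\subset\Omega$ form a set of measure at most $(\kappa/\pi)^{1/2}R<2R/3$. On each of the remaining circles $w$ varies from $0$ to at least $\delta$. So $\int_{B_R(z)}|Dw|\geq\delta R/3$, and therefore $\kappa\geq c\,\delta^4$.
\end{proof}

We can now describe $u$ at infinity. Let $P$ be the closed convex hull of $Du(\R^2)$, and let $h_P$ be its support function.

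\begin{lem}\label{cone}
We have $u(x)=h_P(x)+o(|x|)$ as $|x|\to\infty$. For every $e$ and $\tau$, the set $\{u_e>\tau\}$ is connected or empty.
\end{lem}

\begin{proof}
Let $R_j\to\infty$ and $v_j(x)=(u(R_jx)-u(0))/R_j$. By Lemma \ref{growth} and compactness in $BV$, we can pass to a subsequence such that $v_j\to v$ locally uniformly and $Dv_j\to Dv$ in $L^1_{\rm loc}$.

We first show that $v$ is convex. Fix a test function $\zeta\geq0$, a direction $e$ and a number $\delta>0$. Put $\ep_j=\delta/R_j$ and $g_j=\chi_{\{\lambda>0\}}/(\lambda_e+\ep_j)$. By \eqref{cyl},
$$u_{ee}\geq g_j(Du)\det D^2u-C\ep_j-\chi_Z|D^2u| .$$
We multiply by $R_j^{-1}\zeta(x/R_j)$ and integrate. The left side becomes $\int v_j\,\zeta_{ee}$. On the right side:
\begin{itemize}
\item By \eqref{null} and Lemma \ref{growth}, the first term is at most $C_\zeta\,\delta^{-1}\|\ep_jg_j\|_{L^4}$ in absolute value. This tends to $0$ by dominated convergence.
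\item The second term is at least $-C_\zeta\,\delta$.
\item The third term tends to $0$, because $\chi_Z|D^2u|\in L^2(\R^2)$ implies $\int_{B_R\cap Z}|D^2u|=o(R)$.
\end{itemize}
As $\delta$ is arbitrary, $\int v\,\zeta_{ee}\geq0$. So $v$ is convex.

Let $v_e^-$ be the left derivative of $v$ in the direction $e$, a lower semicontinuous function. We claim that
\begin{equation}\label{graphconv}
x_j\to x\quad\Longrightarrow\quad\liminf\,\partial_ev_j(x_j)\geq v_e^-(x).
\end{equation}
Otherwise, along a subsequence, $\partial_ev_j(x_j)\leq\tau-\delta$ for some $\delta\in(0,1]$ and some $\tau$ with $v_e^->\tau$ on a disk $B_{2r}(x)$. By Lemma \ref{dens} for the direction $-e$, the set $\{\partial_ev_j<\tau\}$ has area at least $c\,\delta^4r^2$ in $B_r(x_j)$. This contradicts $Dv_j\to Dv$ in $L^1_{\rm loc}$.

Taking $x_j=z/R_j$ in \eqref{graphconv}, for all $e$, we find that $Du(z)$ is a subgradient of $v$ at the origin, for every $z\in\R^2$. Hence $v\geq h_P$. The opposite inequality follows from the mean value theorem. So $v=h_P$ for every choice of sequence, which proves the first assertion.

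Now assume that $\{u_e>\tau\}$ is not empty, so that $\tau<h_P(e)$. The open set $O=\{v_e^->\tau\}$ contains the point $e$. It is connected, because for each $x$ the function $t\mapsto v_e^-(x+te)$ is non-decreasing and tends to $h_P(e)$. Thus any segment with endpoints in $O$ can be translated in the direction $e$ into $O$, while its endpoints stay in $O$.

Let $\Omega$ be a component of $\{u_e>\tau\}$. For some $\delta>0$, it contains a component $\Omega'$ of $\{u_e>\tau+\delta\}$. By Lemma \ref{dens} there is $\kappa>0$ such that $|R_j^{-1}\Omega'\cap B_1|\geq\kappa$ for large $j$. Almost everywhere outside $O$ we have $v_e\leq\tau$, so the area of the part of $R_j^{-1}\Omega'\cap B_1$ outside $O$ tends to $0$. Choose a compact connected set $K\subset O$ with $e\in K$ and $|(O\cap B_1)\setminus K|<\kappa/2$. For large $j$, $K$ meets $R_j^{-1}\Omega$, and $\partial_ev_j>\tau$ on $K$ by \eqref{graphconv}. Hence $R_je\in\Omega$ for all large $j$. This is true for every component $\Omega$, so there is only one.
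\end{proof}

\begin{proof}[Proof of Theorem \ref{convF}]
Since $F(0,Du)\leq0$, the Hessian $D^2u$ is never negative semidefinite unless it vanishes. So it suffices to prove that $\det D^2u\geq0$.

Suppose not. Then $Du$ maps some open set on which $\det D^2u<0$ onto an open subset of $P$. By Sard's theorem, we can choose $z_1$ with $\det D^2u(z_1)<0$ such that $p=Du(z_1)$ is a regular value of $Du$ and an interior point of $P$. By Lemma \ref{cone}, the function $u(x)-\langle p,x\rangle$ attains its minimum at some point $z_2$. There $Du(z_2)=p$ and $D^2u(z_2)>0$. In particular $z_2\neq z_1$ and $F(0,p)<0$.

Choose coordinates so that $z_1$ and $z_2$ lie on the $x_1$-axis, and put $e=(1,0)$ and $\tau=p_1$. Then $\lambda_e(p)>0$, and $Du_1\neq0$ at both points. By Lemma \ref{cone}, the sets $\{u_1>\tau\}$ and $\{u_1<\tau\}$ are connected. So we can join $z_1$ to $z_2$ by two simple polygonal arcs, whose interiors lie one in each set. We can do this so that their union is a Jordan curve $\Gamma$ which, near each $z_i$, is a segment parallel to $Du_1(z_i)$. Let $\Omega$ be the polygon bounded by $\Gamma$.

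For small $\delta>0$, we apply \eqref{form} with $t_0=p_2$, $\ep=\delta^2$ and
$$w=\delta^{-1}\min\{\delta,\max\{u_1-\tau,-\delta\}\},\qquad\omega=\delta^{-1}\chi_{\{|u_1-\tau|<\delta\}} .$$
By Stokes' theorem,
\begin{equation}\label{final}
c\int_\Omega\omega\,\frac{|Du_1|^2}{\lambda_e+\ep}\leq\int_\Gamma\big(G(Du)-x_2\big)\,dw+C\delta\,|\Omega| .
\end{equation}
Along $\Gamma$, the form $dw$ has total variation $4$, and it is supported within distance $O(\delta)$ of $z_1$ and $z_2$. On this support $x_2=O(\delta)$ and $Du=p+O(\delta)$. Since $\lambda_e(p)>0$, also $G(Du)=O(\delta)$ there. So the right side of \eqref{final} tends to $0$ as $\delta\to0$.

However, $\Omega$ contains a half-disk centered at $z_1$ whose diameter is orthogonal to the level curve $u_1=\tau$. In this half-disk, taken small, $|Du_1|$ is bounded below, and the set $\{|u_1-\tau|<\delta\}$ has area at least a fixed multiple of $\delta$. So the left side of \eqref{final} stays away from zero. This contradiction proves the theorem.
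\end{proof}

\section{Non-convex examples}\label{sec:ex}

We finish by showing that Theorem \ref{convH} is sharp in three respects. In each example the Gauss map is injective, so that the mean curvature is a function of it.

First, the sign condition is needed. The function $u=\log\cosh x_1-\log\cosh x_2$ has bounded slope and satisfies $u_{11}=1-u_1^2$, $u_{12}=0$, $u_{22}=u_2^2-1$. So its graph is an entire $\cH$-graph of negative Gauss curvature, for a smooth function $\cH$.

Second, the open hemisphere cannot be replaced by a closed one. Consider the complete graph
$$u=-\tfrac12\log\cosh x_1-\log\cos x_2,\qquad|x_2|<\pi/2 .$$
Here $u_{11}=2u_1^2-\frac12<0$, $u_{12}=0$ and $u_{22}=1+u_2^2$, so the Gauss curvature is negative. The Gauss image is the lune $|\eta_1|<\eta_3/2$, whose closure meets the equator at only two points. A direct computation gives
$$2H_\Sigma=(1-\eta_1^2)\left(\frac{\eta_3}{2}+\frac{3\eta_1^2}{\eta_3}\right)>0 .$$
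This function is Lipschitz on the lune, so it extends to a Lipschitz function $\cH$ on $\S^2$.

Third, the theorem is false for $n\geq3$. Write $x=(x_1,x')\in\R\times\R^{n-1}$, and let
$$u=g-\ep S,\qquad g=\sqrt{1+|x'|^2},\quad S=\sqrt{1+|x|^2},\quad\ep=\frac1{10n}.$$
Then $u_{11}<0$, so $u$ is not convex. With $t=x_1/S\in(-1,1)$ and $\xi=x'/g$, which lies in the open unit ball of $\R^{n-1}$, we have
$$Du=\Big(-\ep t,\ \big(1-\ep\sqrt{1-t^2}\big)\,\xi\Big).$$
Thus $W^2\leq3$. The functions $g$ and $S$ are convex, with $\Delta g\geq(n-2)/g$ and $\Delta S\leq n/g$. Therefore
$$a^{ij}(Du)u_{ij}\geq\tfrac13\Delta g-\ep\Delta S>0 ,$$
and the graph has positive mean curvature. The map $(t,\xi)\mapsto Du$ is a homeomorphism of the closed cylinder $|t|\leq1$, $|\xi|\leq1$ onto its image. The Hessian $D^2u$ extends continuously to this cylinder, because $1/g=\sqrt{1-|\xi|^2}$, $1/S=\sqrt{1-t^2}/g$ and $DS=(t,\sqrt{1-t^2}\,\xi)$. So $u$ is an entire, mean convex, non-convex $\cH$-graph of bounded slope, for some continuous $\cH\geq0$ on $\S^n$.

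In this last example $\cH$ is not Lipschitz, and we leave open whether a smooth $\cH$ can be used. Theorem \ref{main} shows that no such example exists in the class $\cE$, in any dimension.

\begin{thebibliography}{BGM2}
\small

\bibitem[Al]{Al} A.D. Alexandrov, Uniqueness theorems for surfaces in the large, I, {\it Vestnik Leningrad Univ.} {\bf 11} (1956), 5--17.

\bibitem[BGM1]{BGM1} A. Bueno, J.A. Gálvez, P. Mira, The global geometry of surfaces with prescribed mean curvature in $\R^3$, {\it Trans. Amer. Math. Soc.} {\bf 373} (2020), 4437--4467.

\bibitem[BGM2]{BGM2} A. Bueno, J.A. Gálvez, P. Mira, Rotational hypersurfaces of prescribed mean curvature, {\it J. Differential Equations} {\bf 268} (2020), 2394--2413.

\bibitem[CL]{CL} L.A. Caffarelli, W. Littman, Representation formulas for solutions to $\Delta u-u=0$ in $\R^n$, in {\it Studies in Partial Differential Equations}, MAA Stud. Math. {\bf 23} (1982), 249--263.

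\bibitem[DPW]{DPW} J. Dávila, M. del Pino, J. Wei, A Bernstein problem for translating solutions to the mean curvature flow, preprint (2026), arXiv:2609.04675.

\bibitem[Ev]{Ev} L.C. Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, {\it Arch. Ration. Mech. Anal.} {\bf 197} (2010), 1053--1088.

\bibitem[FGM]{FGM} I. Fernández, J.A. Gálvez, P. Mira, Quasiconformal Gauss maps and the Bernstein problem for Weingarten multigraphs, {\it Amer. J. Math.} {\bf 145} (2023), 1887--1921.

\bibitem[GM]{GM} J.A. Gálvez, P. Mira, Uniqueness of immersed spheres in three-manifolds, {\it J. Differential Geom.} {\bf 116} (2020), 459--480.

\bibitem[GT]{GT} D. Gilbarg, N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HN]{HN} F. Hamel, N. Nadirashvili, Travelling fronts and entire solutions of the Fisher-KPP equation in $\R^N$, {\it Arch. Ration. Mech. Anal.} {\bf 157} (2001), 91--163.

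\bibitem[HOS]{HOS} D. Hoffman, R. Osserman, R. Schoen, On the Gauss map of complete surfaces of constant mean curvature in $\R^3$ and $\R^4$, {\it Comment. Math. Helv.} {\bf 57} (1982), 519--531.

\bibitem[Ko]{Ko} N.J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, {\it Indiana Univ. Math. J.} {\bf 32} (1983), 603--614.

\bibitem[Lo]{Lo} R. López, Invariant surfaces in Euclidean space with a log-linear density, {\it Adv. Math.} {\bf 339} (2018), 285--309.

\bibitem[MRR]{MRR} R. Monneau, J.-M. Roquejoffre, V. Roussier-Michon, Travelling graphs for the forced mean curvature motion in an arbitrary space dimension, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 46} (2013), 217--248.

\bibitem[Mo]{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, {\it Comm. Pure Appl. Math.} {\bf 14} (1961), 577--591.

\bibitem[NT]{NT} H. Ninomiya, M. Taniguchi, Traveling curved fronts of a mean curvature flow with constant driving force, in {\it Free Boundary Problems: Theory and Applications I}, GAKUTO Internat. Ser. Math. Sci. Appl. {\bf 13} (2000), 206--221.

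\bibitem[SX]{SX} J. Spruck, L. Xiao, Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature, {\it Amer. J. Math.} {\bf 142} (2020), 993--1015.

\bibitem[Sv]{Sv} V. \v{S}verák, On Tartar's conjecture, {\it Ann. Inst. H. Poincaré Anal. Non Linéaire} {\bf 10} (1993), 405--412.

\bibitem[W]{W} X.-J. Wang, Convex solutions to the mean curvature flow, {\it Ann. of Math.} {\bf 173} (2011), 1185--1239.

\end{thebibliography}
\end{document}
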